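\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\be}{\mathbf e}
\newcommand{\fm}{\mathfrak m}
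\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sm}{\mathsf m}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniform diffusive stability of convective Turing patterns,\\ with sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the periodic traveling waves of amplitude $\e$ arising at a convective Turing bifurcation of a parabolic system of order $m$ are nonlinearly stable uniformly as $\e\to0$. A perturbation with small mass on each interval of length $1/\e$ is dominated for all time by a moving diffusion kernel, with constants independent of $\e$. The resulting stability threshold in $W^{m+2,p}$ is $\e^{1-1/p}$ for $1\le p\le\infty$, and it is sharp. As a consequence, the complex Ginzburg--Landau approximation holds for all time near stable waves. The results cover the interior of the stable band, which can be smaller than the band given by the sideband criterion.
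\end{abstract}
\maketitle

\section{Introduction}

This paper determines how large a perturbation a small convective Turing pattern can withstand. Wheeler and Zumbrun \cite{WZ2}, extending \cite{S2,SZJV}, analyzed the spectrum of these patterns and obtained nonlinear stability from the general theory of periodic waves. That theory treats one wave at a time, and does not say how the admissible perturbations or the decay estimates depend on the amplitude $\e$. We prove estimates that are independent of $\e$, under a smallness condition of optimal order.

We consider systems, possibly fully nonlinear, of the form
\begin{equation}\label{sys}
u_t=F(u,\p_xu,\dots,\p_x^mu;\mu),\qquad x\in\R,\quad u\in\R^n,
\end{equation}
with $F$ smooth and $F(0;\mu)=0$. Let $S(k,\mu)=\sum_jF_j(\mu)(ik)^j$ be the symbol of the linearization at $u=0$.

\begin{hypothesis}\label{hyp}\

\noindent(H0) $m\ge2$ is even, and the eigenvalues of $i^mF_m(0)$ have negative real part.

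\noindent(H1) For real $k$, the eigenvalues of $S(k,0)$ have negative real part, except for one simple, purely imaginary eigenvalue at each of $k=\pm k_*\neq0$. We scale $x$ so that $k_*=1$.

\noindent(H2) The continuation $\lambda(k,\mu)$ of this eigenvalue near $(1,0)$ satisfies $\Re a>0$ and $\Re b>0$, where $a=-\frac12\p_k^2\lambda(1,0)$ and $b=\p_\mu\lambda(1,0)$.

\noindent(H3) The Landau constant $\gamma$, defined in \eqref{gamma}, satisfies $\Re\gamma<0$.

\noindent(H4) $1+\alpha\beta>0$, where $\alpha=\Im a/\Re a$ and $\beta=\Im\gamma/\Re\gamma$.
\end{hypothesis}

Here (H0) is parabolicity, (H1)--(H3) describe a supercritical Turing bifurcation, and (H4) is the Benjamin--Feir--Newell condition, without which the stable band is empty. Write $\lambda(1,0)=i\Omega_0$ and $\p_k\lambda(1,0)=i\Omega_1$. Let $r,\ell$ be right and left eigenvectors of $S(1,0)$ for $i\Omega_0$, with $\ell r=1$. For $\mu=\e^2$, the ansatz
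\begin{equation}\label{ansatz}
u\approx\e\cA\big(\e(x+\Omega_1t),\e^2t\big)e^{i(x+\Omega_0t)}r+c.c.
\end{equation}
leads to the complex Ginzburg--Landau equation
\begin{equation}\label{cgl}
\cA_T=a\cA_{XX}+b\cA+\gamma|\cA|^2\cA .
\end{equation}

\subsection{Existence}
For $\kappa^2<\kappa_E^2:=\Re b/\Re a$, equation \eqref{cgl} has the solution $\cA_\kappa=\rho e^{i(\kappa X+\omega T)}$, where $\rho(\kappa)>0$ and $\omega(\kappa)\in\R$ are determined by
\begin{equation}\label{disp}
i\omega=b-a\kappa^2+\gamma\rho^2.
\end{equation}
The next result is due to \cite{WZ1} for quasilinear systems. The argument is recalled in Section \ref{s:setting}.

\begin{proposition}\label{exist}
For $\kappa$ in a compact subset of $(-\kappa_E,\kappa_E)$, small $\e>0$, $\mu=\e^2$ and $k=1+\e\kappa$, system \eqref{sys} has a solution $\bar u(kx+\Omega t)$ with $\bar u$ of period $2\pi$ and
\[
\bar u(\theta)=\e\rho e^{i\theta}r+c.c.+O(\e^2),\qquad \Omega=\Omega_0+\e\kappa\Omega_1+\e^2\omega+O(\e^3).
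\]
Both are smooth in $(\e,\kappa)$ up to $\e=0$. Up to translation, this is the only small nonzero traveling wave with wave number $k$ and frequency near $\Omega_0$.
\end{proposition}

We write $c_g=-\p_k\Omega$, taken at fixed $\mu$, for its group velocity.

\subsection{Stability}
Define $\kappa_c\in(0,\kappa_E)$ by
\begin{equation}\label{kc}
\frac{\kappa_c^2}{\kappa_E^2-\kappa_c^2}=\min_{y\ge0}f(y),\qquad
f(y)=\frac{(y+1)^2\big((1+\alpha^2)y+2(1+\alpha\beta)\big)}{4\big((y+1)^2+(\alpha y+\beta)^2\big)}.
\end{equation}
Replacing the minimum by $f(0)$ gives the sideband boundary $\kappa_S\ge\kappa_c$ used in \cite{WZ2}. It is known for \eqref{cgl} that an instability at finite wave number can precede the sideband instability \cite{MV,vH}; see also \cite[\S3]{HRS}. In that case $\kappa_c<\kappa_S$, and the stability assertion of \cite[Theorem 1.2]{WZ2} has to be restricted to $|\kappa|<\kappa_c$ (Example \ref{ex}).

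Fix $s=m+\frac12$ and $N\ge3$, and set $\jb x=(1+x^2)^{1/2}$,
\[
[v](x)=\|v\|_{C^s[x-1,x+1]},\qquad E_\e(v)=\sup_x\int_x^{x+1/\e}[v](y)\,dy,\qquad H_t(x)=t^{-1/2}\jb{x/\sqrt t}^{-N}.
\]
Solutions are understood to be locally bounded in time with values in $C^s(\R)$. Those below stay small in $C^s$ and are unique among such solutions. Our main result is the following.

\begin{theorem}[Uniform stability]\label{main}
Assume Hypothesis \ref{hyp}, and let $I\subset(-\kappa_c,\kappa_c)$ be compact. There are $\e_0,\delta,C>0$ such that the following holds for all $0<\e<\e_0$ and $\kappa\in I$. If $E:=E_\e(v_0)\le\delta$, then the solution of \eqref{sys} with data $\bar u(kx)+v_0(x)$ is global, and
\begin{equation}\label{pointwise}
|u(x,t)-\bar u(kx+\Omega t)|\le C\int_\R H_{1+t}(x-c_gt-y)\,[v_0](y)\,dy
\end{equation}
for all $x\in\R$ and $t\ge0$. Moreover, there is a phase $\psi(x,t)$ with $|\psi|\le CE$ and
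\begin{equation}\label{moddecay}
|u(x,t)-\bar u(kx+\Omega t+\psi(x,t))|+|\psi_x(x,t)|\le CE(1+t)^{-1/2}.
\end{equation}
\end{theorem}

No localization of $v_0$ is required. Sobolev's and H\"older's inequalities give $\|[v]\|_{L^p}\le C\|v\|_{W^{m+2,p}}$ and $E_\e(v)\le\e^{1/p-1}\|[v]\|_{L^p}$. Young's inequality then yields the following.

\begin{corollary}\label{Lp}
There are $\delta,C>0$, independent of $\e$, $\kappa\in I$ and $1\le p\le q\le\infty$, such that $\|v_0\|_{W^{m+2,p}}\le\delta\e^{1-1/p}$ implies
\[
\|u(\cdot,t)-\bar u(k\cdot+\Omega t)\|_{L^q}\le C(1+t)^{-\frac12(\frac1p-\frac1q)}\|v_0\|_{W^{m+2,p}} .
\]
\end{corollary}

For $p=1$, the neighborhood of stability does not shrink as $\e\to0$. The perturbation may then be much larger than the wave. Both the threshold and the band are sharp.

\begin{theorem}[Sharpness]\label{sharp}
(a) There is $C$ such that, for all small $\e$ and all $\kappa\in I$, some perturbation with $|\p_x^jv_0|\le C\e\jb{\e x}^{-2}$, $0\le j\le m+2$, gives a global solution with
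\[
\inf_{t\ge0}\ \inf_{\theta\in\R}\|u(\cdot,t)-\bar u(k\cdot+\theta)\|_{L^\infty}\ge\e/C .
\]
(b) If $\kappa_c<|\kappa|<\kappa_E$ and $\e$ is small, the wave is linearly exponentially unstable.
\end{theorem}

The perturbation in (a) has $E_\e(v_0)=O(1)$ and $W^{m+2,p}$ norm $O(\e^{1-1/p})$ for every $p$. It violates \eqref{pointwise}, and for $p<\infty$ it violates the decay in Corollary \ref{Lp}. For $p=\infty$, the solution $u\equiv0$ also shows that \eqref{moddecay} can fail for perturbations of size $O(\e)$.

\subsection{Behavior}
Approximation theorems for \eqref{ansatz} hold on time intervals of length $O(\e^{-2})$; see \cite{S1}, and \cite{BS} for quasilinear systems. Near stable waves this restriction can be removed, once the two constants $\Omega_0,\Omega_1$ are corrected to
\[
\tilde\Omega_1=-c_g-\e\omega'(\kappa)=\Omega_1+O(\e^2),\qquad
\tilde\Omega_0=\Omega-\e\kappa\tilde\Omega_1-\e^2\omega=\Omega_0+O(\e^3).
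\]

\begin{theorem}[Approximation for all time]\label{approx}
For $|\kappa|<\kappa_c$ there is $\delta_*>0$ with the following property. Let $\cA$ solve \eqref{cgl} for $T\ge0$, with all $X$-derivatives bounded on finite time intervals. Suppose that $\|(\cA-\cA_\kappa)(\cdot,T_1)\|_{L^\infty}\le\delta_*$ for some $T_1\geq0$. If $u(x,0)=\e\cA(\e x,0)e^{ix}r+c.c.+O(\e^2)$ in $C^s$, then $u$ is global for small $\e$, and as $\e\to0$,
\[
\sup_{t\ge0}\Big\|u(\cdot,t)-\Big(\e\cA\big(\e(\cdot+\tilde\Omega_1t),\e^2t\big)e^{i(\cdot+\tilde\Omega_0t)}r+c.c.\Big)\Big\|_{L^\infty}=o(\e).
\]
\end{theorem}

\subsection{Discussion and open problems}
For a fixed wave, spectral stability is known to imply nonlinear stability under localized perturbations \cite{S2,JZ} and nonlocalized modulations \cite{JNRZ,SSSU}, with pointwise bounds in \cite{J,JuZ}. Bounded perturbations are treated in \cite{HiRS,dR}, and large phase modulations in \cite{AdR}. The constants in these results depend on the wave. We know of no earlier determination of the threshold at onset, even for the Swift--Hohenberg equation.

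The proof has two stages. For $t\le\e^{-2}$, a perturbation of mass $E$ can have height $Et^{-1/2}\gg\e$, and it is governed by $A_t=aA_{xx}+\gamma|A|^2A$. The cubic term is critical, and estimating it by its size loses a factor $\e^{-CE^2}$. Hayashi, Kaikina and Naumkin \cite{HKN} found the sign condition that governs this equation for small data in weighted spaces with nonzero mean. We show that (H4) implies their condition (Lemma \ref{sign}). We then prove a pointwise bound that needs no spatial weight or condition on the mean (Lemma \ref{cubic}).

For $t\ge\e^{-2}$ we use known tools: Schneider's mode filters \cite{S1,S2}, the phase modulation of \cite{DSSS,JZ}, and the Cole--Hopf transformation as in \cite{dR,AdR}. The new point in this stage is a cancellation (Lemma \ref{nonlin}) that makes the modulated equations uniform in $\e$.

Some questions remain. We do not treat the endpoints $\kappa=\pm\kappa_c$; see \cite{GSWZ,B} for Ginzburg--Landau equations. We use parabolicity, so the nonlocal and hyperbolic models discussed in \cite{WZ2} are not covered. Finally, we expect the error in Theorem \ref{approx} to be $O(\e^2)$, but prove only $o(\e)$.

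\section{Linear stability for the complex Ginzburg--Landau equation}

Set $\cA=(\rho+B)e^{i(\kappa X+\omega T)}$ in \eqref{cgl}. The linearized equation for $(B,\bar B)$ has symbol
\[
\cM(\Sigma)=\begin{pmatrix}-a(\Sigma^2+2\kappa\Sigma)+\gamma\rho^2&\gamma\rho^2\\ \bar\gamma\rho^2&-\bar a(\Sigma^2-2\kappa\Sigma)+\bar\gamma\rho^2\end{pmatrix}.
\]
The eigenvalues of $\cM(0)$ are $0$ and $2\rho^2\Re\gamma<0$. The next lemma is a form of the classical computation \cite{MV,vH}.

\begin{lemma}\label{band}
If $|\kappa|<\kappa_c$, the eigenvalues of $\cM(\Sigma)$ have negative real part for real $\Sigma\ne0$. The one passing through $0$ has real part $-d_0\Sigma^2+O(\Sigma^3)$ with $d_0>0$. If $\kappa_c<|\kappa|<\kappa_E$, some $\cM(\Sigma)$ has an eigenvalue with positive real part.
\end{lemma}

\begin{proof}
Put $R=\kappa_E^2-\kappa^2$ and $P=\Sigma^2+R$. The eigenvalues of $\cM/\Re a$ are $-P-2i\alpha\kappa\Sigma\pm\sqrt\Delta$, where
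\[
\Delta=\big(2\kappa\Sigma+i(\alpha\Sigma^2+\beta R)\big)^2+(1+\beta^2)R^2 .
\]
Write $\sqrt\Delta=x_1+ix_2$ with $x_1\ge0$, and let $y=\Sigma^2/R$. Then
\begin{align*}
(P^2-x_1^2)(P^2+x_2^2)&=P^2(P^2-\Re\Delta)-\tfrac14(\Im\Delta)^2\\
&=4\Sigma^2R^2\big((y+1)^2+(\alpha y+\beta)^2\big)\big(Rf(y)-\kappa^2\big).
\end{align*}
The larger real part is $x_1-P$, and $|\kappa|<\kappa_c$ means $\kappa^2<R\min f$. All assertions follow.
\end{proof}

\begin{example}\label{ex}
For any $a,b,\gamma$ as in (H2)--(H4), the equation
\begin{equation}\label{model}
U_t=a(\p_x-i)^2U+\mu bU+\gamma|U|^2U,
\end{equation}
viewed as a real system for $(\Re U,\Im U)$, satisfies Hypothesis \ref{hyp} with $\Omega_0=\Omega_1=0$. The ansatz $U=\e\cA(\e x,\e^2t)e^{ix}$ is exact. Take $a=1+4i$, $b=1$ and $\gamma=-1-i$. Then $f(0)=5/4$, so $\kappa_S^2=5/9$. But $f(1/2)=37/40<1$, so the waves with $\kappa^2=1/2<\kappa_S^2$ are unstable for every $\e>0$.
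\end{example}

Let $G(\xi)=(4\pi a)^{-1/2}e^{-\xi^2/4a}$. Here and below, square roots are principal.

\begin{lemma}\label{sign}
$\Re\big(\gamma\int_\R|G|^2G\,d\xi\big)<0$.
\end{lemma}

\begin{proof}
The integral equals $(4\pi|a|)^{-1}(2+a/\bar a)^{-1/2}$. Let $\theta_a=\arg a$ and $\theta_\gamma=\arg(-\gamma)$, both in $(-\frac\pi2,\frac\pi2)$. Condition (H4) says that $|\theta_\gamma-\theta_a|<\frac\pi2$. The number $\theta'=\frac12\arg(2+e^{2i\theta_a})$ lies between $0$ and $\theta_a$. Hence $|\theta_\gamma-\theta'|<\frac\pi2$, which is the claim.
\end{proof}

\section{Linearized estimates}\label{s:lin}

\subsection{Setting}\label{s:setting}
From now on we write $x$ for the phase $kx+\Omega t$, and $D=-i\p_x$. System \eqref{sys} becomes $u_t=\cF(u,\p_xu,\dots,\p_x^mu)$, and $v=u-\bar u$ solves
\[
v_t=\cL v+\cN(v),
\]
with $\cN$ at least quadratic. At $\e=0$, the operator $\cL$ is $\cL_0=\sum\cF_j\p_x^j$, with symbol $\cS_0(\xi)=S(\xi,0)-i\Omega_0\xi$. Let $\cQ$ and $\cC$ be the quadratic and cubic Taylor terms of $F(\cdot\,;0)$, viewed as symmetric forms acting on functions through their derivatives.

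For $A\in\mathbb C$ let $u_A=Ae^{ix}r+c.c.$ Let $W(A)$ be the solution of $\cL_0W(A)=-\cQ(u_A,u_A)$ containing only the harmonics $0,\pm2$. The Landau constant is defined by
\begin{equation}\label{gamma}
\gamma|A|^2A=\frac1{2\pi}\int_0^{2\pi}e^{-ix}\,\ell\big(2\cQ(u_A,W(A))+\cC(u_A,u_A,u_A)\big)\,dx .
\end{equation}

We recall how Proposition \ref{exist} is obtained. By (H0)--(H1), $\cL_0$ is Fredholm of index zero between periodic H\"older spaces, with kernel $\{u_A\}$. Lyapunov--Schmidt reduction and translation invariance turn the profile equation, for $A\ne0$, into
\[
\lambda(k,\mu)-i\Omega+|A|^2\,\tilde\gamma(|A|^2,k,\Omega,\mu)=0,
\]
where $\tilde\gamma$ is smooth and equals $\gamma$ at the bifurcation point. Since $\Re\gamma\neq0$, this determines $(|A|^2,\Omega)$ uniquely. Scaling $A$ by $\e$ and $\Omega-\Omega_0-\e\kappa\Omega_1$ by $\e^2$ gives a smooth $O(\e)$ perturbation of \eqref{disp}, to which the implicit function theorem applies. The reduction also gives
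\begin{equation}\label{ubar}
\bar u=\e u_\rho+\e^2\big(W(\rho)+\text{harmonics }\pm1\big)+O(\e^3).
\end{equation}

\subsection{The critical eigenvalues}
Let $\cL_\sigma=e^{-i\sigma x}\cL e^{i\sigma x}$ act on $2\pi$-periodic functions. Let $r(\xi),\ell(\xi)$ continue $r,\ell$ as eigenvectors of $\cS_0(\xi)$, with $\ell(\xi)r(\xi)=1$. The following lemma corresponds to the reduced equation of \cite{WZ2}. It holds on compact subsets of $|\kappa|<\kappa_E$.

\begin{lemma}\label{reduced}
There is $\sigma_0\in(0,\frac1{10})$ such that, for small $\e$ and $|\sigma|\le2\sigma_0$, the spectral subspace of $\cL_\sigma$ for the eigenvalues near $0$ has a basis $\varphi(x,\sigma)=(\varphi_+,\varphi_-)$, smooth in all variables and parameters. It satisfies $\varphi_-(x,\sigma)=\overline{\varphi_+(x,-\sigma)}$, and $\varphi_+=e^{ix}r(1+\sigma)$ at $\e=0$. Moreover $\cL_\sigma\varphi=\varphi M(\sigma)$, where
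\begin{equation}\label{M}
M(\sigma)=-i\tilde c\sigma+\e^2\cM(\sigma/\e)+O\big((\e+|\sigma|)^3\big),\qquad\tilde c=\Omega-k\Omega_1,
\end{equation}
and the remainder is smooth in $(\e,\sigma,\kappa)$.
\end{lemma}

\begin{proof}
Write $\cL=\cS(D)+\e L'$ with $\cS(\xi)=S(k\xi,\e^2)-i\Omega\xi$. By \eqref{disp}, the critical eigenvalue of $\cS(1+\sigma)$ is
\[
\vartheta(\sigma)=-i\tilde c\sigma-a(\sigma^2+2\e\kappa\sigma)-\gamma\rho^2\e^2+O\big((\e+|\sigma|)^3\big).
\]
Let $q=(q_+,q_-)$ be the two critical eigenfunctions of $\cS(D+\sigma)$, with harmonics $\pm1$, and let $\tilde q$ be the dual pair. Regular perturbation theory gives a smooth basis $\varphi=q+\e\varphi^1$ with $\jb{\tilde q,\varphi}=\mathrm{Id}$. Then
\[
M=\operatorname{diag}\big(\vartheta(\sigma),\overline{\vartheta(-\sigma)}\big)+\e\jb{\tilde q,L'_\sigma\varphi}.
\]
By \eqref{ubar},
\[
L'=2\cQ(u_\rho,\cdot)+\e\big(2\cQ(W(\rho),\cdot)+3\cC(u_\rho,u_\rho,\cdot)+L''\big)+O(\e^2),
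\]
where the coefficients of $L''$ have only odd harmonics. Operators with such coefficients map the harmonics $\pm1$ to even ones. Hence $\e\jb{\tilde q,L'_\sigma\varphi}=\e^2M'$ with $M'$ smooth.

At $\e=\sigma=0$, the correction $\varphi^1$ corresponding to $u_B$ solves $\cL_0\varphi^1=-2\cQ(u_\rho,u_B)$. It is therefore the derivative of $W$ at $\rho$ in the direction $B$. Thus the first row of $M'$ at this point is the derivative of \eqref{gamma} at $A=\rho$, namely $\gamma\rho^2(2B+\bar B)$. The second row follows by conjugation.
\end{proof}

From now on $\kappa\in I$. The constants in $\lesssim$ and $O(\cdot)$, and the small constants $\eta>0$, are independent of $\e$, $\kappa$ and the data.

By \eqref{M}, $\e^{-2}(M(\e\Sigma)+i\tilde c\e\Sigma)=\cM(\Sigma)+O(\e)$ in $C^\infty_{loc}$. Translation invariance gives $\bar u'=\e\varphi(\cdot,0)\be_0$, with $M(0)\be_0=0$ and $\be_0=\rho(i,-i)^T+O(\e)$. So the rescaled matrix has a simple eigenvalue $-ic_1\Sigma-d\Sigma^2+O(\Sigma^3)$. Here $c_1$ and $d$ are real by conjugation symmetry, and $d=d_0+O(\e)$. Put
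\[
c=\tilde c+\e c_1,\qquad X=\e(x-ct),\qquad T=\e^2t,\qquad \hat M(\Sigma)=\e^{-2}\big(M(\e\Sigma)+ic\e\Sigma\big).
\]
Note that $c=c_0+O(\e)$, where $c_0=\Omega_0-\Omega_1$. Lemma \ref{coeff} will identify $c$ with the group velocity.

For a fixed small $\Sigma_0$ and $|\Sigma|\le2\Sigma_0$, the matrix $\hat M$ has a simple eigenvalue $\Lambda(\Sigma)=-d\Sigma^2+O(\Sigma^3)$ with $\Re\Lambda\le-d\Sigma^2/2$. Its other eigenvalue has real part at most $-\eta$. Let $\Pi(\Sigma)$ be the eigenprojection for $\Lambda$, set $\be(\Sigma)=\Pi(\Sigma)\be_0$, and write $\Pi=\be\tilde\be$.

Fix smooth even cutoffs $\zeta,\zeta_1$ with values in $[0,1]$ and support in $[-\Sigma_0,\Sigma_0]$, such that $\zeta_1(0)=1$ and $\zeta=1$ on $\operatorname{supp}\zeta_1$. Define the damped symbol
\[
\hat M_d=\hat M-\zeta_1\Pi .
\]

\subsection{Weights and mode filters}
A \emph{weight} is a positive function $g(x,t)$ satisfying
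\[
g(y,t')\lesssim\jb{x-y}^l\jb{t-t'}^lg(x,t)\qquad\text{for }t'\le t .
\]
Only a bounded range of $l$, depending on $N$, will occur. A \emph{slow weight} satisfies the same inequality in the variables $(X,T)$; it is also a weight.

We write $f=O(g)$ if the norm of $f$ in $C^{s'}[x-1,x+1]$ is $\lesssim g(x,t)$. We take $s'=s$ for solutions and $s'=s-m$ for forcing terms. For band-limited $f$, that is, $f$ with Fourier support in a fixed compact set, this is equivalent to $|f|\lesssim g$. If $\sm$ ranges over a bounded subset of $C_c^\infty$, its kernel decays rapidly, and so
\begin{equation}\label{mult}
f=O(g)\ \Rightarrow\ \sm(D)f=O(g),\qquad f_x=O(g)\ \Rightarrow\ \sm(D)f-\sm(0)f=O(g).
\end{equation}
The same holds for multipliers in $D_X=D/\e$, with $f_X$ and slow weights. In particular, derivatives of a band-limited function inherit its bounds. We also use
\begin{equation}\label{H}
H_t*H_{t'}\lesssim H_{t+t'},\qquad H_{t'}\le(t/t')^{1/2}H_t\quad(t'\le t),\qquad H_t\lesssim H_{t'}\quad(t'\le t\le2t').
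\end{equation}
Hence $H_t*\fm$, multiplied by a fixed power of $t$, is a weight on $t\ge1$ for any nonzero $\fm\ge0$ for which it is finite.

Fix cutoffs $\chi,\chi_1$ like $\zeta,\zeta_1$, but supported in $[-\sigma_0,\sigma_0]$. Let $\tilde\chi$ equal $1$ on that interval, with support in $[-2\sigma_0,2\sigma_0]$. Write $\varphi=\sum_j\varphi_j(\sigma)e^{ijx}$. The coordinates of the spectral projection of a periodic function $\sum f_je^{ijx}$ have the form $\sum_j\tilde\varphi_j(\sigma)f_j$. Both $\varphi_j$ and $\tilde\varphi_j$ decay rapidly in $j$, with all derivatives. For $\bA$ with Fourier support in $[-\sigma_0,\sigma_0]$, define
\[
\Phi\bA=\sum_je^{ijx}\varphi_j(D)\bA,\qquad\Psi f=\sum_j\chi(D)\tilde\varphi_j(D)(e^{-ijx}f).
\]
Define $\Psi_1$ in the same way with $\chi_1$. These operators preserve bounds $O(g)$, and $\Psi f$ has the form $(A,\bar A)$ for real $f$. The Bloch transform gives
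\[
\cL\Phi=\Phi M(D),\qquad\Psi\cL=M(D)\Psi,\qquad\Psi\Phi=\chi(D),
\]
and likewise for $\Psi_1$. In particular $\Psi_1(1-\Phi\Psi)=0$.

The operators $\Phi,\Psi$ differ by $O(\e)$ from their values $\Phi_0,\Psi_0$ at $\e=0$. We have $\Phi_0(A,\bar A)=e^{ix}r(1+D)A+c.c.$, and the first component of $\Psi_0f$ is $\chi(D)\ell(1+D)(e^{-ix}f)$. Considering Fourier supports,
\begin{equation}\label{null}
\Psi_0\cQ(\Phi_0\bA,\Phi_0\bA')=0 .
\end{equation}

Let $\cL_d=\cL-\Phi\Psi_1$. If $w_t=\cL_dw+(1-\Phi\Psi)f$, then $(\Psi_1w)_t=(M-\chi_1)(D)\Psi_1w$. So if $\Psi_1w$ vanishes initially, it vanishes for all time, and $\cL_dw=\cL w$.

\subsection{Semigroup bounds}

\begin{lemma}\label{damped}
Let $g$ be a weight. If $w(t_0)=O(g(\cdot,t_0))$ and $f=O(g)$, then $w_t=\cL_dw+f$ has a unique solution $w=O(g)$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $\Delta_j$, $j\ge0$, be Littlewood--Paley blocks. For noninteger $s'>0$, the bound $O(g)$ in $C^{s'}$ is equivalent to $|\Delta_jf|\lesssim2^{-js'}g$ for all $j$. The usual proof applies, since the kernels decay rapidly.

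At $\e=0$, $\cL_d$ is a Fourier multiplier. By (H0)--(H1), the eigenvalues of its symbol have real part at most $-\eta\jb\xi^m$. The $l$th derivative of the symbol of $e^{t\cL_d}$ is therefore $O(\jb\xi^{-l}e^{-\eta\jb\xi^mt})$. So the kernel of $\Delta_je^{t\cL_d}$ is $O(e^{-\eta2^{jm}t}2^j\jb{2^jx}^{-l})$ for every $l$. Integration in time gains the factor $2^{-jm}$, which proves the claim at $\e=0$. For $\e>0$, $\cL_d$ changes by an operator of norm $O(\e)$ from the solution space to the forcing space, and a Neumann series applies.
\end{proof}

\begin{lemma}\label{kernels}
(a) For $0\le t\le\e^{-2}$ and $j\ge0$, the kernel of $\p_x^j\tilde\chi(D)e^{tM(D)}$ is bounded by $C(1+t)^{-j/2}H_{1+t}(x-ct)$.

(b) For $T>0$, $j=0,1$ and any $l$, the kernel of $\p_X^j\tilde\chi(\e D_X)e^{T\hat M_d(D_X)}$ has norm $\lesssim T^{-j/2}e^{-\eta T}$ in $L^1(\jb X^ldX)$.
\end{lemma}

\begin{proof}
(a) By \eqref{M}, after decreasing $\sigma_0$, the Hermitian part of $M+ic\sigma$ is at most $C\e^2-\eta\sigma^2$. The first $\sigma$-derivative of $M+ic\sigma$ is $O(\e+|\sigma|)$, and the higher ones are bounded. Differentiating the exponential by Duhamel's formula gives $|\p_\sigma^le^{t(M+ic\sigma)}|\lesssim(1+t)^{l/2}e^{-\eta\sigma^2t}$. Fourier inversion gives (a), for any value of $N$.

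(b) We have $|e^{T\hat M_d}|\lesssim e^{-\eta\jb\Sigma^2T}$. For large $|\Sigma|$ this follows from the Hermitian part. For bounded $|\Sigma|$ it follows from Lemma \ref{band}, the choice of $\zeta_1$, and compactness. Also $|\p_\Sigma^l\hat M_d|\lesssim\jb\Sigma^{2-l}$, by \eqref{M}. This proves (b) for $T\ge1$. For $T\le1$, the symbol $e^{T\hat M_d}-e^{T\hat M}$ is bounded in $C_c^\infty$, and (b) follows from (a).
\end{proof}

\begin{remark}
These bounds contain the diffusive spectral stability condition. Suppose $\cL f=\lambda f$ with $e^{-i\sigma x}f$ periodic and $|\sigma|\le\frac12$. If $\Psi_1f\ne0$, then $\lambda$ is an eigenvalue of $M(\sigma)$, so $\Re\lambda\le-\eta\sigma^2$. Otherwise $\cL_df=\lambda f$, and $\Re\lambda\le-\eta$ because Lemma \ref{damped} also holds for $\cL_d+\eta$.
\end{remark}

\begin{remark}[Continuation]\label{cont}
Each system below couples an equation $w_t=\cL_dw+\dots$ to equations for band-limited unknowns. For fixed $\e$, the latter are ODEs with Lipschitz right-hand sides in a weighted $L^\infty$ space. The forcing in the $w$-equation is at least quadratic, so it has a small Lipschitz constant in the norms of Lemma \ref{damped}.

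By contraction, a solution obeying our weighted bounds with constant $K$ up to time $t_*$ extends uniquely to $t_*+\Delta$, for some $\Delta=\Delta(\e)>0$. The bounds then hold with constant $C_0K$, where $C_0$ is independent of $\e$. It therefore suffices to prove a priori bounds. Implicit constants in Sections \ref{s:short} and \ref{s:long} do not depend on $K$.
\end{remark}

\section{Stability up to time $\e^{-2}$}\label{s:short}

It is convenient to start at time $t=1$.

\subsection{The critical cubic equation}

\begin{lemma}\label{cubic}
Let $\fm\ge0$, and suppose that $h=H_t*\fm$ satisfies $h\le\delta t^{-1/2}$ for $1\le t\le t_1$. Let $A$ be a bounded solution on $\R\times[1,t_1]$ of
\[
A_t=aA_{xx}+\gamma|A|^2A+f,\qquad|A(\cdot,1)|\le h(\cdot,1),\qquad|f|\le\varpi(t)h .
\]
Put $L=1+\int_1^{t_1}\varpi$. If $\delta L$ is small enough, then $|A|\le CLh$. The smallness condition and $C$ depend only on $a,\gamma,N$.
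\end{lemma}

\begin{proof}
For $y\in\R$ and $\tau=\log t$, let $V_y(\xi,\tau)=\sqrt t\,A(y+\sqrt t\,\xi,t)$. We measure the local distance from a Gaussian by the seminorm
\[
|V|_*=\sup_\xi\jb\xi^{-N}\Big|V(\xi)-\frac{V(0)}{G(0)}G(\xi)\Big|,\qquad e_y(\tau)=|V_y(\cdot,\tau)|_* .
\]
Let $\eta$ be a small constant. By continuity, it suffices to assume on an interval $[1,t_2]$ that
\begin{equation}\label{boot}
\sqrt t\,\|A(t)\|_\infty\le\eta,\qquad\sup_y\int_0^{\log t_2}e_y\,d\tau\le\eta,
\end{equation}
and to show that $|A|\lesssim Lh$ and $\int e_y\,d\tau\lesssim\delta L$ there. Let $\Gamma(x,t;y,t')$ be the fundamental solution of the linear equation $\Gamma_t=a\Gamma_{xx}+\gamma|A|^2\Gamma$.

\emph{Step 1: bounds for $\Gamma$.} On $[t',2t']$ the time integral of $\|A\|_\infty^2$ is bounded. The Dyson series then bounds $|\Gamma|$ by a multiple of the real heat kernel with diffusivity $|a|^2/\Re a$.

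For $t\ge2t'$, let $Z(\xi,\tau)=\sqrt t\,\Gamma(y+\sqrt t\,\xi,t;y,t')$. It solves
\[
Z_\tau=\mathcal HZ+\gamma|V_y|^2Z,\qquad\mathcal HZ=aZ_{\xi\xi}+\tfrac12(\xi Z)_\xi .
\]
Use the norm $\|Z\|=\sup\jb\xi^N|Z|$, which is $O(1)$ at $\tau_0=\log2t'$. We have $\mathcal HG=0$ and
\[
e^{\tau\mathcal H}Z(\xi)=\int G_{1-e^{-\tau}}(\xi-e^{-\tau/2}\xi')Z(\xi')\,d\xi',\qquad G_t=t^{-1/2}G(\cdot/\sqrt t).
\]
If $\int Z=0$, then $\|e^{\tau\mathcal H}Z\|\lesssim e^{-\tau/2}\|Z\|$. This is immediate for $\tau\le1$. For $\tau\ge1$, subtract the value of the kernel at $\xi'=0$, split the integral at $|\xi'|=e^{\tau/2}$, and use $N>2$.

Write $Z=JG+Z^\perp$ with $J=\int Z$, and put $\mathsf v=V_y(0,\tau)/G(0)$. By \eqref{boot}, $|\mathsf v|+e_y\lesssim\eta$. Hence $|V_y|^2=|\mathsf v|^2|G|^2+O(\eta e_y\jb\xi^{2N})$. Since $J_\tau=\gamma\int|V_y|^2Z$, Lemma \ref{sign} gives a constant $c_*>0$ such that
\[
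|J|_\tau\le\big(-c_*|\mathsf v|^2+C\eta e_y\big)|J|+C\eta^2\|Z^\perp\| .
\]
Duhamel's formula gives
\[
\|Z^\perp(\tau)\|\lesssim e^{-(\tau-\tau_0)/2}+\int_{\tau_0}^\tau e^{-(\tau-\tau')/2}\big((|\mathsf v|^2+\eta e_y)|J|+\eta^2\|Z^\perp\|\big)\,d\tau' .
\]
Let $Y=\sup|J|+\int|\mathsf v|^2|J|\,d\tau$. Integrating both inequalities and using \eqref{boot}, we obtain
\[
Y\lesssim1+\eta^2Y+\eta^2\!\int\|Z^\perp\|,\qquad\int\|Z^\perp\|\lesssim1+Y+\eta^2\!\int\|Z^\perp\| .
\]
For small $\eta$ both quantities are bounded. The Duhamel inequality then bounds $\sup\|Z^\perp\|$ as well. Thus, uniformly in $(y,t')$,
\begin{equation}\label{Gam}
\sup_\tau\big(|J|+\|Z^\perp\|\big)+\int\|Z^\perp\|\,d\tau\lesssim1,\qquad|\Gamma(x,t;y,t')|\lesssim H_{t-t'}(x-y).
\end{equation}

\emph{Step 2: closing the estimates.} We have $A(x,t)=\int\Gamma(x,t;y,t')\,d\varrho(y,t')$, where the source $\varrho$ consists of $A(y,1)\,dy$ at $t'=1$ and $f\,dy\,dt'$. It satisfies $|d\varrho|\le h(y,t')\,dy\,d\varrho_0(t')$ for a measure $\varrho_0$ of mass at most $L$. By \eqref{H} and \eqref{Gam}, $|A|\lesssim Lh$.

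Fix $y_0$. Sources with $t/2<t'\le t$ contribute at most $C\delta\,\varrho_0((t/2,t])$ to $e_{y_0}$. The integral of this with respect to $d\tau=dt/t$ is $O(\delta L)$.

A unit source at $(y,t')$ with $t\ge2t'$ contributes $Z(\xi-\xi_0,\tau)$ to $V_{y_0}$, where $\xi_0=(y-y_0)/\sqrt t$. Since $|G|_*=0$,
\[
|Z(\cdot-\xi_0,\tau)|_*\lesssim\jb{\xi_0}^{-N}\big(\min\{1,|\xi_0|\}+\|Z^\perp(\tau)\|\big).
\]
By \eqref{Gam} and $d\tau=2|d\xi_0/\xi_0|$, the integral of this over $2t'\le t\le t_2$ is
\[
\lesssim\jb{(y-y_0)/\sqrt{t_2}}^{-N}=\sqrt{t_2}\,H_{t_2}(y-y_0).
\]
Integrating against $|d\varrho|$ and using \eqref{H} gives a bound $CL\sqrt{t_2}\,h(y_0,t_2)\le C\delta L$.
\end{proof}

\subsection{Reduction to the cubic equation}
Assume $v_0\ne0$. Let $\fm=[v_0]$ and $h(x,t)=(H_t*\fm)(x-ct)$. Summing over intervals of length $1/\e$ gives
\begin{equation}\label{hsize}
h\lesssim E(t^{-1/2}+\e).
\end{equation}
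Also $[v_0](x)\lesssim\int_{x-1}^{x+1}\fm$, as one sees by covering $[x-1,x+1]$ with two overlapping intervals. So $v(1)=O(h)$.

We solve
\begin{equation}\label{Aw}
\bA_t=M(D)\bA+\Psi\cN(v),\qquad w_t=\cL_dw+(1-\Phi\Psi)\cN(v),\qquad v=\Phi\bA+w,
\end{equation}
with $\bA=(A,\bar A)=\Psi v$ and $w=(1-\Phi\Psi)v$ at $t=1$. Then $\Psi_1w=0$, and $v$ solves the perturbation equation.

\begin{proposition}\label{short}
If $E\le\delta$ and $\delta$ is small, the solution exists for $1\le t\le\e^{-2}$, and
\[
\bA=O(h),\qquad\bA_x=O(t^{-1/2}h),\qquad w=O(t^{-1/2}h).
\]
\end{proposition}

\begin{proof}
Let $K(t)$ be the least number $K\geq1$ such that $|\bA|+[w]\le Kh$ on $[1,t]$. Fix $t_*\le\e^{-2}$ with $K(t_*)^2\delta\le1$, and put $g=K(t_*)h$. On $[1,t_*]$ we have $\e\le t^{-1/2}$, $g\lesssim\delta^{1/2}t^{-1/2}$ and $g^2\lesssim h$. Since $\cN(v)=O(g^2)$, Lemma \ref{damped} gives
\begin{equation}\label{w1}
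w=O(h),\qquad w=O(t^{-1/2}g).
\end{equation}
Put $v_c=\Phi_0\bA$ and $\varpi=\e t^{-1/2}+t^{-3/2}\log2t$. Taylor expansion gives
\[
\cN(v)=\cQ(v_c,v_c)+2\cQ(v_c,w)+\cC(v_c,v_c,v_c)+O(\varpi g).
\]
By \eqref{null},
\begin{equation}\label{PsiN}
\Psi\cN(v)=\Psi_0\big(2\cQ(v_c,w)+\cC(v_c,v_c,v_c)\big)+O(\varpi g)=O(t^{-1}g).
\end{equation}
Duhamel's formula from time $\max\{1,t/2\}$, with Lemma \ref{kernels}(a) and \eqref{H}, gives $\bA_x=O(t^{-1/2}g)$. Since $M(\sigma)=O(\e^2+|\sigma|)$, also $\bA_t=O(t^{-1/2}g)$.

By \eqref{mult}, we may now replace $v_c$ by $u_A$, and discard derivatives falling on $A$, at the cost of a factor $t^{-1/2}$. The function $W(A)$ has Fourier support near $0,\pm2$, so it is annihilated by $\Psi_1$ at $\e=0$. Therefore $\cL_dW(A)=-\cQ(v_c,v_c)+O(t^{-1}g)$, and
\[
(\p_t-\cL_d)(w-W(A))=O(t^{-1}g).
\]
Lemma \ref{damped} gives $w=W(A)+O(t^{-1}g)$. Insert this in \eqref{PsiN}. The harmonics $\pm3$ are annihilated by $\Psi_0$, and \eqref{gamma} and \eqref{mult} give
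\begin{equation}\label{PsiN2}
\Psi\cN(v)=\big(\gamma|A|^2A,\ \bar\gamma|A|^2\bar A\big)+O(\varpi g).
\end{equation}

Now $\p_x(|A|^2A)=O(t^{-3/2}g)$. Apply Duhamel's formula from $\max\{1,t/2\}$ once more, placing one derivative on the cubic term and two on the kernel. This gives $\bA_{xxx}=O(\varpi g)$. Here the remainder in \eqref{PsiN2} is estimated by its size without the logarithm, and all three derivatives fall on the kernel. By \eqref{M},
\[
M(\sigma)=-ic\sigma-\operatorname{diag}(a,\bar a)\sigma^2+\e^2\sm_0(\sigma)+\e\sigma\sm_1(\sigma)+\sigma^3\sm_3(\sigma),
\]
with uniformly smooth $\sm_j$. Taking $t_*=t$, we conclude that
\[
A_t+cA_x=aA_{xx}+\gamma|A|^2A+O\big(\varpi(t)K(t)h\big),\qquad\int_1^{\e^{-2}}\varpi\,dt\lesssim1 .
\]

Lemma \ref{cubic} applies in the variable $x-ct$, since $\delta K\le\delta^{1/2}$. Together with \eqref{w1}, it gives $K(t)\le C+C\int_1^t\varpi K$. By Gronwall's inequality, $K\le K_0$ for a constant $K_0$ independent of $\e$ and $\delta$. Choose $\delta$ with $(C_0K_0)^2\delta\le1$, and apply Remark \ref{cont}.
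\end{proof}

\section{Stability for all time}\label{s:long}

\subsection{The modulated equations}
Let $u(x-\psi(x,t),t)=\tilde u=\bar u(x)+v(x,t)$, and let $\cD=(1-\psi_x)^{-1}\p_x$. The equation for $u$ becomes
\[
\tilde u_t+\psi_t\cD\tilde u=\cF(\tilde u,\cD\tilde u,\dots,\cD^m\tilde u).
\]
Since $\tilde u=\bar u(x-\psi)$ solves this for every $\psi$, it has the form
\begin{equation}\label{modeq}
(\p_t-\cL)(v+\bar u'\psi)=\cR .
\end{equation}
Here $\cR$ is a smooth function of $\e$, of $x$ (periodically), and of $\psi_t$, $\p_x^j\psi$ ($1\le j\le m$) and $\p_x^jv$ ($0\le j\le m$). It is at least quadratic in these last arguments.

We seek a solution in the form
\begin{equation}\label{decomp}
v+\bar u'\psi=\e\Phi\big(\be(D_X)\psi+z\big)+\e^2w .
\end{equation}
The phase $\psi$ is real, with Fourier support in $|\Sigma|\le\Sigma_0$. The two components of $z$ are complex conjugates, with Fourier support in $|\sigma|\le\sigma_0$. Finally, $\Psi_1w=0$. Put $\fn=\e^{-3}\Psi\cR$, and let $\p_T$ be taken at fixed $X$. With multipliers acting in $X$, equation \eqref{modeq} follows from
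\begin{equation}\label{system}
\begin{aligned}
\psi_T&=\Lambda\psi+\zeta_1\tilde\be z+\zeta\tilde\be\,\fn,\\
z_T&=\hat M_dz+(1-\zeta\Pi)\fn,\\
w_t&=\cL_dw+\e^{-2}(1-\Phi\Psi)\cR .
\end{aligned}
\end{equation}
Indeed, the first two equations give $(\p_T-\hat M)(\be\psi+z)=\fn$. Since $\zeta_1(1-\zeta)=0$, the term $\fs=\zeta_1\tilde\be z$ solves a homogeneous equation, and
\begin{equation}\label{source}
\fs(T)=\zeta_1\tilde\be\,e^{(T-T_0)\hat M_d}z(T_0).
\end{equation}

Let $U=(\psi_X,\psi_T,z,w)$. For a slow weight $g$, write $U=O(g)$ if $\psi_X,\psi_T,z,z_X,w$ are all $O(g)$. The next lemma shows that the factor $\e^{-3}$ in $\fn$ is harmless.

\begin{lemma}\label{nonlin}
If $U=O(g)$ and $g\le1$, then $v=O(\e g)$, $\cR=O(\e^2g^2)$, and
\[
\fn=\mathfrak B(U,U)+O(g^3).
\]
The form $\mathfrak B$ is symmetric and bilinear, and commutes with translation by $2\pi$ in $x$. For any slow weights $g_1,g_2$, the bounds $U_j=O(g_j)$ imply $\mathfrak B(U_1,U_2)=O(g_1g_2)$. The maps $U\mapsto\fn$ and $U\mapsto\e^{-2}\cR$ have Lipschitz constant $O(\sup g)$ in the corresponding weighted norms.
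\end{lemma}

\begin{proof}
Let $\bB=(B,\bar B)=(\be(D_X)-\be_0)\psi+z$. The first term is a smooth multiplier applied to $\psi_X$, so $\bB$ and $\bB_X$ are $O(g)$. Since $\bar u'=\e\varphi(\cdot,0)\be_0$, \eqref{decomp} and \eqref{mult} show that $v$ is a linear function of $U$, with
\[
v=\e\Phi_0\bB+O(\e^2g).
\]
Moreover $\psi_x=\e\psi_X$, $\psi_t=-\e c_0\psi_X+O(\e^2g)$, and $\p_x^j\psi=O(\e^2g)$ for $j\ge2$. All arguments of $\cR$ are thus $O(\e g)$. Hence $\cR=\cR_2+O(\e^3g^3)$, where $\cR_2=O(\e^2g^2)$ is the quadratic Taylor term. Define $\mathfrak B=\e^{-3}\Psi\cR_2$.

Up to an error $O(\e^3g^2)$, we may evaluate the coefficients of $\cR_2$ at $\e=0$, where $\bar u=0$. This gives
\begin{align*}
\cR_2&=\cQ(v,v)+\psi_x\sum_jj\cF_j\p_x^jv-\psi_tv_x+O(\e^3g^2)\\
&=\e^2\cQ(\Phi_0\bB,\Phi_0\bB)+\e^2\psi_X\big(Be^{ix}(\cS_0'(1)+ic_0)r+c.c.\big)+O(\e^3g^2).
\end{align*}
We may also replace $\Psi$ by $\Psi_0$. The first term is then annihilated, by \eqref{null}. The critical eigenvalue of $\cS_0(\xi)$ has derivative $-ic_0$ at $\xi=1$, so
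\[
\ell\big(\cS_0'(1)+ic_0\big)r=0 .
\]
By \eqref{mult}, $\Psi_0$ applied to the second term is therefore bounded like $\e^2\p_x(\psi_XB)$, which is $O(\e^3g^2)$. The polarized computation gives the bilinear bound. The Lipschitz bounds follow from it and from the mean value theorem for the cubic remainder.
\end{proof}

In particular, if $g$ is small and $\psi_X,z,z_X,w=O(g)$, the first equation of \eqref{system} can be solved by contraction for $\psi_T=O(g)$.

For $f_1,f_2$ with Fourier support in $|\Sigma|\le\Sigma_0$, define
\[
\mathfrak b(f_1,f_2)=\zeta\tilde\be\,\mathfrak B\big((f_1,0,0,0),(f_2,0,0,0)\big),\qquad\nu=\mathfrak b(1,1).
\]
The function $\nu$ is $2\pi$-periodic in $x$, with Fourier support in $(-1,1)$. It is therefore a real constant, and it is bounded uniformly in $\e$.

\begin{lemma}\label{coeff}
$c=\Omega-k\p_k\Omega$ and $\nu=\frac12k^2\p_k^2\Omega=\frac12\omega''(\kappa)+O(\e)$.
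\end{lemma}

\begin{proof}
Fix $\e$. Look for a solution of \eqref{system} with $\psi=\psi_1X+\psi_2T$, with $z$ constant, and with $w$ stationary and periodic. Both $\hat M_d(0)$ and $\cL_d$, the latter acting on periodic functions, are invertible. The implicit function theorem gives such a solution for small $\psi_1$, with $z,w,\psi_2=O(\psi_1^2)$. The equations force $\tilde\be(0)z=0$ and $\Psi_1w=0$. Hence $\psi_2=\nu\psi_1^2+O(\psi_1^3)$.

The corresponding $u$ is a small traveling wave, with wave number $k'=k/(1-\e\psi_1)$ and frequency $(\Omega+\psi_t)/(1-\e\psi_1)$. By the uniqueness in Proposition \ref{exist},
\[
-\e c\psi_1+\e^2\psi_2=\psi_t=(1-\e\psi_1)\Omega(k')-\Omega(k).
\]
Expanding to second order in $\psi_1$ gives both identities.
\end{proof}

\subsection{The nonlinear estimate}
Put $\varsigma=\nu/d$, and let $y=(e^{\varsigma\psi}-1)/\varsigma$, with $y=\psi$ if $\varsigma=0$. We allow phases of order one, since these are needed for Theorem \ref{sharp}.

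\begin{proposition}\label{long}
Given $R_0$, there are $\delta_1,C>0$, independent of $\e$, with the following property. Let $T_0\ge1$, and let $\hat h=H_T*\hat\fm$ with $\hat\fm\ge0$. Suppose that $0<\hat h\le R\le R_0$ for $T\ge T_0$, and that $RT_0^{-1/4}\le\delta_1$. Suppose that at $T=T_0$ we have $|\psi|\le7$, and that
\begin{equation}\label{template}
\psi=O(\hat h),\qquad\psi_X=O(T^{-1/2}\hat h),\qquad\psi_{XX},\,z,\,z_X,\,w=O(T^{-3/4}\hat h)
\end{equation}
with constant $1$. Then \eqref{system} has a global solution with $|\psi|\le8$, and \eqref{template} holds for all $T\ge T_0$ with constant $C$. Moreover,
\begin{equation}\label{heat}
\big\|y(T)-e^{(T-T')d\p_X^2}y(T')\big\|_\infty\le CR\,T'^{-1/4}\qquad(T\ge T'\ge T_0).
\end{equation}
\end{proposition}

\begin{proof}
Assume on some interval that $|\psi|\le9$ and that \eqref{template} holds with constant $K\ge1$, where $K^2\delta_1\le1$. Put $g=K\hat h$. Then
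\begin{equation}\label{gsmall}
T^{-1/4}g\le\delta_1^{1/2},\qquad g^2\le T_0^{1/4}\hat h .
\end{equation}

\emph{Step 1: the damped components.} We have $U=O(T^{-1/2}g)$. By Lemma \ref{nonlin} and \eqref{gsmall}, both $\fn$ and $\e^{-2}\cR$ are $O(T^{-1}g^2)$, and hence $O(T^{-3/4}\hat h)$. Lemmas \ref{damped} and \ref{kernels}(b) give $z,z_X,w=O(T^{-3/4}\hat h)$. By \eqref{source},
\[
\fs=O\big(T_0^{-3/4}e^{-\eta(T-T_0)}\hat h\big).
\]
Since $\Lambda\psi$ is a smooth multiplier applied to $\psi_{XX}$, we also have $\psi_T=O(T^{-3/4}g)$.

\emph{Step 2: the phase equation.} Every component of $U$ other than $\psi_X$ is $O(T^{-3/4}g)$. So Lemma \ref{nonlin} gives $\zeta\tilde\be\,\fn=\mathfrak b(\psi_X,\psi_X)+O(T^{-5/4}g^2)$. Fix $(X_0,T)$, and let $\psi_1=\psi_X(X_0,T)$. Then
\[
\mathfrak b(\psi_X,\psi_X)-\nu\psi_1^2=\mathfrak b(\psi_X-\psi_1,\psi_X+\psi_1).
\]
The two arguments are bounded by multiples of
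\[
T^{-3/4}g(X_0,T)\jb{X-X_0}^{N+1}\quad\text{and}\quad T^{-1/2}g(X_0,T)\jb{X-X_0}^N,
\]
respectively. Apply the bilinear bound with these weights, and evaluate at $X_0$. This gives
\begin{equation}\label{HJ}
\psi_T=\Lambda\psi+\nu\psi_X^2+\fs+f_1,\qquad f_1=O(T^{-5/4}g^2).
\end{equation}
All terms are band-limited in $X$, so $\p_Xf_1$ obeys the same bound.

\emph{Step 3: the Cole--Hopf transformation.} Cut off $\Lambda+d\Sigma^2$ between $|\Sigma|=\Sigma_0$ and $|\Sigma|=2\Sigma_0$. This extends $\Lambda$ to an operator $d\p_X^2+\sm(D_X)\p_X^3$, with $\sm$ bounded in $C_c^\infty$ and $\Re\Lambda\le-d\Sigma^2/2$. It does not change $\Lambda\psi$. Then \eqref{HJ} becomes
\[
y_T=\Lambda y+e^{\varsigma\psi}\fs+f_2,\qquad
f_2=e^{\varsigma\psi}f_1+[e^{\varsigma\psi},\sm]\psi_{XXX}-\sm\big(e^{\varsigma\psi}(3\varsigma\psi_X\psi_{XX}+\varsigma^2\psi_X^3)\big).
\]
Writing $\sm$ as a convolution, the commutator is bounded by the product of the weights for $\psi_X$ and $\psi_{XXX}$. Also $\psi_{XXX}$ obeys the bound for $\psi_{XX}$, because $\psi$ is band-limited. Hence $f_2$ and $\p_Xf_2$ are $O(T^{-5/4}g^2)$. By \eqref{gsmall}, they are $O(T_0^{1/4}T^{-5/4}\hat h)$.

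For $T\ge1$, the kernel of $\p_X^je^{T\Lambda}$ is $O(T^{-j/2}H_T)$, by the proof of Lemma \ref{kernels}(a). For $T\le1$, $e^{T\Lambda}$ is the heat semigroup composed with the identity plus a $C_c^\infty$ multiplier. By \eqref{H}, for $1\le T'<T$,
\[
f=O(\hat h(\cdot,T'))\ \Rightarrow\ \p_X^je^{(T-T')\Lambda}f=O\big((T-T')^{-j/2}\hat h(\cdot,T)\big).
\]

Let $(p_0,p_1,p_2)=(0,\frac12,\frac34)$, and apply Duhamel's formula to $\p_X^jy$ for $j=0,1,2$. The initial term is bounded by a multiple of $\min\{T_0^{-p_j},(T-T_0)^{-j/2}\}\hat h\lesssim T^{-p_j}\hat h$. In the integral term with $j=2$, we place one derivative on the forcing when $T-T'\le1$. The integral term is then bounded by a multiple of
\[
\hat h\int_{T_0}^T(T-T')^{-p_j}\big(T_0^{1/4}T'^{-5/4}+T_0^{-3/4}e^{-\eta(T'-T_0)}\big)\,dT'\lesssim T^{-p_j}\hat h .
\]
Since $|\psi|\le9$, the same bounds follow for $\p_X^j\psi$. Thus \eqref{template} holds with a constant $C$ independent of $K$.

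\emph{Step 4: conclusion.} With $K$ replaced by $C$, the $L^\infty$ norm of $e^{\varsigma\psi}\fs+f_2$ has integral $O(RT'^{-1/4})$ over times after $T'$. Also
\[
e^{T\Lambda}-e^{Td\p_X^2}=\int_0^T\sm\,\p_X^2\,e^{(T-T'')\Lambda}e^{T''d\p_X^2}\,dT''\ \p_X ,
\]
and the integrand has norm $O((1+T)^{-1})$ on $L^\infty$. As $\|y_X(T')\|_\infty\lesssim RT'^{-1/2}$, we obtain \eqref{heat}. Taking $T'=T_0$ and using the maximum principle for the heat equation gives $|\psi|\le8$ for small $\delta_1$. Remark \ref{cont} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $1\le t\le\e^{-2}$, take $\psi=0$ and use Proposition \ref{short} and \eqref{hsize}.

At $t=\e^{-2}$, start \eqref{system} with $T_0=1$, $\psi=0$, $z=\bA/\e$, and with $w$ equal to $\e^{-2}$ times the $w$ of \eqref{Aw}. We have $h=\e\,H_T*\fm(\cdot/\e)$ as a function of $X$. So Proposition \ref{short} gives \eqref{template} with $\hat h=Ch/\e$, and $\hat h\lesssim E$ by \eqref{hsize}. Proposition \ref{long} now applies. For $t\ge\e^{-2}$ it gives, with Lemma \ref{nonlin},
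\[
|\psi|\lesssim h/\e\lesssim E,\qquad|v|+|\psi_x|\lesssim T^{-1/2}h\lesssim Et^{-1/2}.
\]
The map $x\mapsto x'=x-\psi(x,t)$ is invertible, and $u(x',t)=\bar u(x)+v(x,t)$. This gives \eqref{moddecay}, with phase $x-x'$ regarded as a function of $x'$. Since $\bar u'=O(\e)$,
\[
|u(x',t)-\bar u(x')|\lesssim\e|\psi(x,t)|+|v(x,t)|\lesssim h(x,t)\lesssim h(x',t).
\]
By Lemma \ref{coeff}, $x-ct$ equals $k(x-c_gt)$ in the original coordinates. This proves \eqref{pointwise}.
\end{proof}

\section{Sharpness and approximation for all time}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) We insert one extra wavelength over a distance of order $1/\e$. Choose a nondecreasing function $\Theta$ with limits $0$ and $2\pi$ at $-\infty$ and $+\infty$, such that $\Theta'$ is a Schwartz function with Fourier support in $[-\Sigma_0,\Sigma_0]$. Apply Proposition \ref{long} with data $\psi=\Theta(X/\sqrt{T_0})$, $z=0$, $w=0$. Take $\hat h\equiv R=R_0=\|\Theta\|_{C^2}$, and take $T_0$ large but independent of $\e$. We center $X$ at the origin at the initial time.

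The initial perturbation at $x-\psi(x)$ equals $v(x)+\bar u(x)-\bar u(x-\psi(x))$. Here $v$ is obtained from $\e\psi_X$ by the operators in Lemma \ref{nonlin}, and $\psi$ tends rapidly to $0$ and $2\pi$. This gives the stated bounds on $v_0$.

The heat flow preserves limits at $\pm\infty$. So, by \eqref{heat}, the range of $\psi(\cdot,T)$ contains $[1,5]$ for every $T\ge T_0$. Given $\theta$, there is therefore a point at which $\psi-\theta$ has distance at least $1$ from $2\pi\mathbb Z$. Over one period around this point, $\psi$ varies by $O(\e)$, and
\[
u(x-\psi,t)-\bar u(x-\psi+\theta)=\e\rho\big(1-e^{i(\theta-\psi)}\big)e^{ix}r+c.c.+O(\e^2+\e RT_0^{-1/2}).
\]
For large $T_0$ and small $\e$, the supremum of this over the period is at least $\e/C$.

(b) By Lemmas \ref{band} and \ref{reduced}, some $\cL_{\e\Sigma}$ has an eigenvalue with real part at least $\eta\e^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
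Constants may now depend on $\cA$.

\emph{Step 1: finite times.} We show that \eqref{ansatz} holds with error $O(\e^2)$ in $C^s$ for $t\le T_2/\e^2$, for any fixed $T_2$. Use \eqref{Aw} with $\bar u$ replaced by $0$, in the frame with $k=1$ and $\Omega=\Omega_0$. Now $M$ is diagonal, with first entry $-ic_0\sigma-a\sigma^2+b\e^2+O((\e+|\sigma|)^3)$. Lemmas \ref{damped} and \ref{kernels}(a) remain valid, with $c=c_0$.

Let $A_*=\e\chi(D)\cA(\e(x-c_0t),\e^2t)$. The cutoff changes this function by $O(\e^4)$. Suppose that $\|u\|_{C^s}\le K\e$, and let
\[
\mathsf r(t)=\e^2+\sup_{t'\le t}\|(A-A_*)(t')\|_\infty .
\]
In the following bounds, constants may depend on $K$ and $T_2$. We have $\mathsf r(0)=O(\e^2)$, $w=O(\e^2)$, and $A_x,A_t=O(\mathsf r)$. The computation leading to \eqref{PsiN2}, with constant weights, gives $w-W(A)=O(\e\mathsf r+\e^2\jb t^{-2})$. It then gives \eqref{PsiN2} with error $O(\e^2\mathsf r+\e^3\jb t^{-2})$.

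By \eqref{cgl}, $A_*$ solves the resulting cubic equation up to $O(\e^4)$. Hence $\mathsf r(t)\lesssim\e^2+\e^2\int_0^t\mathsf r$, and so $\mathsf r=O(\e^2)$. For large $K$ and small $\e$, this improves the assumed bound on $u$, and the claim follows.

On the same time interval, replacing $\Omega_j$ by $\tilde\Omega_j$ changes \eqref{ansatz} by $O(\e^2)$.

\emph{Step 2: comparison with the model system.} At time $T_1/\e^2$, Step 1 gives $E_\e(u-\bar u)\le C\delta_*+O(\e)$, where $C$ does not depend on $\cA$. So the proof of Theorem \ref{main} applies from that time on. It applies equally to the exact solution $\e\cA(\e x,\e^2t)e^{ix}$ of \eqref{model}. We mark the quantities belonging to \eqref{model} with a star. By Section \ref{s:lin} and Lemma \ref{coeff}, $d-d^*$ and $\nu-\nu^*$ are $O(\e)$.

The group velocity for \eqref{model} is $-\e\omega'(\kappa)$. Define $\cB$ by
\[
\cA(Y,T)=\cB\big(k(Y+\omega'(\kappa)T),T\big)\,e^{i(\kappa Y+\omega T)} .
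\]
By the choice of $\tilde\Omega_0$ and $\tilde\Omega_1$, the approximation in the theorem equals $\e\cB(X,T)e^{ix}r+c.c.$ in the comoving coordinates. For $T\ge T_1+1$, Proposition \ref{long} applied to the two systems gives
\[
u=\e\rho e^{i(x+\psi)}r+c.c.+O(\e^2+\e T^{-1/2}),\qquad\cB=\rho e^{i\psi^*}+O(\e+T^{-1/2}).
\]
Here $\psi$ and $\psi^*$ are functions of $(X,T)$, and are bounded by $1$ if $\delta_*$ is small.

Fix a large $T_2$. Compare these formulas with Step 1 at $T=T_2$, and take the first Fourier coefficient over a period. This shows that $\limsup_{\e\to0}\|(\psi-\psi^*)(T_2)\|_\infty\lesssim T_2^{-1/2}$.

The heat kernels with diffusivities $d$ and $d^*$ differ in $L^1$ by $O(|d-d^*|)$, uniformly in time. So \eqref{heat}, applied to both systems from time $T_2$, gives
\[
\limsup_{\e\to0}\ \sup_{T\ge T_2}\|(\psi-\psi^*)(T)\|_\infty\lesssim T_2^{-1/4}.
\]
Together with Step 1, this bounds the upper limit of $\e^{-1}$ times the error by $CT_2^{-1/4}$, with $C$ independent of $T_2$. Let $T_2\to\infty$.
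\end{proof}

\begin{thebibliography}{GSWZ}

\bibitem[AdR]{AdR} J. Alexopoulos and B. de Rijk, \emph{Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations}, arXiv:2508.08637.

\bibitem[BS]{BS} T. Belin and G. Schneider, \emph{A Ginzburg--Landau approximation theorem for quasilinear pattern-forming systems in uniformly local Sobolev spaces}, arXiv:2608.19035.

\bibitem[B]{B} E. Bukieda, \emph{Nonlinear diffusive stability at the Eckhaus boundary in the case of short-wave destabilization}, arXiv:2612.07647.

\bibitem[dR]{dR} B. de Rijk, \emph{Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\rm ub}$-perturbations}, arXiv:2205.04272.

\bibitem[DSSS]{DSSS} A. Doelman, B. Sandstede, A. Scheel and G. Schneider, \emph{The dynamics of modulated wave trains}, Mem. Amer. Math. Soc. 199 (2009).

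\bibitem[GSWZ]{GSWZ} J. Guillod, G. Schneider, P. Wittwer and D. Zimmermann, \emph{Nonlinear stability at the Eckhaus boundary}, arXiv:1803.04145.

\bibitem[HRS]{HRS} T. Haas, B. de Rijk and G. Schneider, \emph{Modulation equations near the Eckhaus boundary: the KdV equation}, arXiv:1808.06912.

\bibitem[HKN]{HKN} N. Hayashi, E. I. Kaikina and P. I. Naumkin, \emph{Asymptotic expansion of small solutions to the Landau--Ginzburg type equations}, Asymptot. Anal. 32 (2002).

\bibitem[HiRS]{HiRS} B. Hilder, B. de Rijk and G. Schneider, \emph{Nonlinear stability of periodic roll solutions in the real Ginzburg--Landau equation against $C^m_{\rm ub}$-perturbations}, arXiv:2201.12156.

\bibitem[JNRZ]{JNRZ} M. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, \emph{Nonlocalized modulation of periodic reaction diffusion waves: nonlinear stability}, arXiv:1105.5040.

\bibitem[JZ]{JZ} M. Johnson and K. Zumbrun, \emph{Nonlinear stability of spatially-periodic traveling-wave solutions of systems of reaction diffusion equations}, arXiv:1004.0909.

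\bibitem[J]{J} S. Jung, \emph{Pointwise asymptotic behavior of modulated periodic reaction-diffusion waves}, arXiv:1112.0663.

\bibitem[JuZ]{JuZ} S. Jung and K. Zumbrun, \emph{Pointwise nonlinear stability of nonlocalized modulated periodic reaction-diffusion waves}, arXiv:1605.01464.

\bibitem[MV]{MV} B. J. Matkowsky and V. A. Volpert, \emph{Stability of plane wave solutions of complex Ginzburg--Landau equations}, Quart. Appl. Math. 51 (1993), 265--281.

\bibitem[SSSU]{SSSU} B. Sandstede, A. Scheel, G. Schneider and H. Uecker, \emph{Diffusive mixing of periodic wave trains in reaction-diffusion systems}, J. Differential Equations 252 (2012).

\bibitem[S1]{S1} G. Schneider, \emph{Error estimates for the Ginzburg--Landau approximation}, Z. Angew. Math. Phys. 45 (1994).

\bibitem[S2]{S2} G. Schneider, \emph{Diffusive stability of spatial periodic solutions of the Swift--Hohenberg equation}, Comm. Math. Phys. 178 (1996).

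\bibitem[SZJV]{SZJV} A. Sukhtayev, K. Zumbrun, S. Jung and R. Venkatraman, \emph{Diffusive stability of spatially periodic solutions of the Brusselator model}, arXiv:1608.08476.

\bibitem[vH]{vH} A. van Harten, \emph{Modulated modulation equations}, in Structure and Dynamics of Nonlinear Waves in Fluids (Hannover, 1994), World Scientific, 1995.

\bibitem[WZ1]{WZ1} A. Wheeler and K. Zumbrun, \emph{Convective Turing bifurcation}, arXiv:2101.07239.

\bibitem[WZ2]{WZ2} A. Wheeler and K. Zumbrun, \emph{Diffusive stability of convective Turing patterns}, arXiv:2101.08360.

\end{thebibliography}
\end{document}
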